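\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\ev}{\mathrm{ev}\,}

\title{ABJM Theory on Superconformally Twisted Superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we will construct a deformed ABJM theory for every unimodular
solution $r$ of the classical Yang-Baxter equation in the full superconformal
algebra $osp(6|4)$. Earlier constructions need the generators of the
deformation to act linearly and off shell. Here all twenty-four supercharges are
allowed and no auxiliary fields are added. The classical action is obtained to
all orders in the deformation parameter, and it is local and single-trace at each
order. We will show that it has off-shell BRST and anti-BRST symmetries, which
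extend to the Nakanishi-Ojima algebra in the Landau and Curci-Ferrari gauges. We
will also show that its colour-ordered tree amplitudes are the ABJM amplitudes
acted on by the twist, and that the deformation is non-trivial for every
$r\neq0$. Among deformations built universally from the action and its
symmetries, unimodularity is necessary and the twist fixes the action up to a
canonical transformation.
\end{abstract}

Key words: ABJM Theory, BRST, Anti-BRST, Deformed Superspace, Drinfeld Twist

PACS numbers: 11.25.Yb, 11.10.Nx

\section{Introduction}
Coincident $M2$-branes are described at low energies by superconformal
Chern-Simons-matter theories \cite{bl,gu}. For $N$ branes this is the ABJM
theory, which has gauge group $U(N)_k\times U(N)_{-k}$ and is invariant under
$osp(6|4)$ \cite{abjm,bls}. Its supercharges act non-linearly on the component
fields, and they close only up to gauge transformations and field equations.
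With infinitely many auxiliary fields one can make ${\cal N}=3$ supersymmetry
manifest in harmonic superspace \cite{harm}, or the Poincar\'e supersymmetries
manifest with pure spinors \cite{ced}.

Background fields in string theory can deform the algebra of the superspace
coordinates \cite{sw,se,bgn}. Faizal considered constant $x$-$x$ and $x$-$\theta$
deformations of the ABJM theory in ${\cal N}=1$ superspace \cite{fa}. He gave
BRST and anti-BRST transformations for them, and extended to them the
Nakanishi-Ojima algebra and the massive Curci-Ferrari gauge of Yang-Mills theory
\cite{no,cf,ds}. A constant $\theta$-$\theta$ deformation was later studied in
harmonic superspace \cite{fa2}, and the Moyal deformation was studied in
components and at one loop \cite{mty}.

Constant deformations are the simplest examples of Drinfeld twists, which
quantize solutions $r$ of the classical Yang-Baxter equation \cite{dr,gz}. The
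same $r$-matrices give integrable deformations of superstrings, including the one
on $AdS_4\times CP^3$ \cite{rrs}, and unimodular ones give supergravity
backgrounds \cite{bw}. Van Tongeren conjectured that such strings are dual to
twisted gauge theories \cite{vt}. This raises the problem of constructing a gauge
theory for every unimodular $r$-matrix of the superconformal algebra.

This problem has been solved for twists of the Poincar\'e algebra \cite{mvt} and
of its extension by dilatations \cite{bm1}. Cabello Gil and van Tongeren have
treated the ${\cal N}=1$ super-Poincar\'e-Weyl algebra in four dimensions
\cite{cvt}. The most general construction is that of Borsato and Meier
\cite{bm2}, which allows any symmetry that is realised linearly and off shell.
Two difficulties remain. First, on-shell supersymmetries are excluded in
\cite{bm2}, so the whole superconformal algebra is not reached. Secondly, the
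twist has to be cyclic, and it is left open in \cite{cvt} whether every real
unimodular $r$-matrix has a cyclic twist compatible with Hermitian conjugation.

We will remove both difficulties. For each unimodular $r$-matrix of $osp(6|4)$
we will construct a cyclic twist, and for each cyclic twist a deformed solution
of the Batalin-Vilkovisky (BV) master equation. In general this solution is not
obtained by inserting star products. It contains new vertices, made by joining
the vertices of the action to those of the non-linear symmetry transformations.
Similar overlapping terms occur in the action of Yangian generators found in
\cite{bgr}. We will then show that the symmetries discussed in \cite{fa} hold for
all these theories, and we will compute their tree amplitudes. Our results are
classical, and they hold as formal power series in the deformation parameter $t$.

\section{Deformation of Superspace}\label{twist}
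In this section we will show that \emph{an $r$-matrix comes from a cyclic twist
if and only if it is unimodular}. Let $\g$ be the complexification of $osp(6|4)$,
with basis $e_i$. Let $U$ be its enveloping algebra, with coproduct $\Delta$,
counit $\epsilon$ and antipode $\sigma$. All brackets and permutations are graded,
and signs that come only from reordering odd objects are not displayed.

A twist is an even element $F=f^\alpha\otimes f_\alpha=1\otimes1+tF^{(1)}+\cdots$
of $(U\otimes U)[[t]]$ with $(\epsilon\otimes1)F=(1\otimes\epsilon)F=1$ and
\begin{equation}\label{cocycle}
(\Delta\otimes1)(F)\,(F\otimes1)=(1\otimes\Delta)(F)\,(1\otimes F).
\end{equation}
As $\g$ acts on ${\cal N}=6$ superspace by vector fields, $F$ defines an
associative product $X\star Z=(f^\alpha X)(f_\alpha Z)$ there. We write
$F_p\in U^{\otimes p}[[t]]$ for the operator that gives the star product of $p$
factors. The element $r=F^{(1)}-F^{(1)}_{21}=r^{ij}e_i\otimes e_j$ lies in
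$\Lambda^2\g$ and satisfies \cite{dr}
\begin{equation}\label{cybe}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\end{equation}
An even solution of (\ref{cybe}) in $\Lambda^2\g$ will be called an $r$-matrix.

Generators can be integrated by parts in an invariant functional. So for
$u,u'\in U^{\otimes n}$ we write $u\equiv u'$ if $u-u'$ is a sum of terms
$(x_1+\cdots+x_n)w$, where $x_a$ is an element $x\in\g$ placed in the $a$-th
factor. Each class has exactly one representative whose first factor is $1$. In
particular $F\equiv1\otimes\chi$, where $\chi=\sigma(f^\alpha)f_\alpha$. We call
$F$ cyclic if $\chi=1$, which is the strong cyclicity of \cite{cvt}. This is
equivalent to
\begin{equation}\label{cyc}
F\otimes1\equiv1\otimes F .
\end{equation}
Indeed, if $F\equiv1\otimes1$, then the first factor on each side of
(\ref{cocycle}) can be dropped, and this gives (\ref{cyc}). The converse follows
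by applying $\epsilon$ to the first factor of (\ref{cyc}). For a cyclic twist
$r\equiv0$, and this is the unimodularity condition
\begin{equation}\label{uni}
r^{ij}[e_i,e_j]=0 .
\end{equation}

Now let $r$ be a unimodular $r$-matrix. Its factors span a subalgebra $\f$, on
which its inverse $\omega$ is a non-degenerate two-cocycle \cite{dr}. Contracting
the cocycle identity with $r$ gives
$\omega(r^{ij}[e_i,e_j],x)=\pm2\,\mathrm{str}_\f\,\ad x$. Thus
$\mathrm{str}_\f\,\ad x=0$ for all $x\in\f$ \cite{bw}.

We first recall Drinfeld's construction of a twist \cite{dr}. Take the algebra
generated by $\f$ with the relations $[x,y]_*=t([x,y]+\omega(x,y))$.
Symmetrization identifies it with the polynomials on $\f^*$, and its product $*$
is then bidifferential at each order in $t$ \cite{gutt}. For $x\in\f$ we have
\begin{equation}\label{inner}
[x,a]_*=t\,V_xa ,
\end{equation}
where $V_x$ is the vector field with $V_xy=[x,y]+\omega(x,y)$. The $V_x$ form a
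frame at the origin. So on its formal neighbourhood there are unique vector fields
$W_x$ which commute with every $V_y$ and equal $-V_x$ at the origin, and they also
represent $\f$. The product $*$ is invariant under the $V_x$. It therefore has
constant coefficients when it is written in terms of the $W_x$, and these
coefficients define a twist $F$. We fix the sign of $\omega$ so that its
$r$-matrix is $r$.

We now use unimodularity. With respect to the flat measure on $\f^*$, the
divergence of $V_x$ is $\pm\mathrm{str}_\f\,\ad x=0$. The divergence of $W_x$ is
then annihilated by all the $V_y$, so it is constant. The field $V_x+W_x$ vanishes
at the origin and obeys $[V_x+W_x,V_y]=V_{[x,y]}$, so its divergence there is again
$\pm\mathrm{str}_\f\,\ad x=0$. Hence the $W_x$ have no divergence, and the formal
transpose of an element $u$ of the enveloping algebra, acting through the $W_x$,
is $\sigma(u)$. For the operator $L_b=[b,\,\cdot\,]_*$ this gives
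\begin{equation}
L_b^{T}1=(\sigma(\chi)-\chi)\,b .
\end{equation}
The left hand side vanishes for $b\in\f$ by (\ref{inner}). If it vanishes for $b$
and $b'$, then it vanishes for $b*b'$, because
$[b*b',a]_*=[b,b'*a]_*+[b',a*b]_*$. So it vanishes for all polynomials, and
$\sigma(\chi)=\chi$. As in \cite{cvt}, we can now set $u=\chi^{-1/2}$ and replace
$F$ by $\Delta(u^{-1})F(u\otimes u)$. This leaves $r$ unchanged and replaces $\chi$
by $\sigma(u)\chi u=1$. Thus we have a cyclic twist. The argument applies to any
finite dimensional Lie superalgebra. An analogous result for star products on
unimodular Poisson manifolds was obtained in \cite{fs}.

This twist has two further properties. Every step above is natural under
derivations of $\f$ that preserve $\omega$. So for $y\in\g$,
\begin{equation}\label{stab}
[\Delta y,r]=0\quad\Longrightarrow\quad[\Delta y,F]=0 .
\end{equation}
Also, reversing the product $*$ is the same as changing the sign of $t$. Thus
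$\chi(-t)=\sigma(\chi(t))=\chi(t)$, and the final twist obeys $F_{21}(t)=F(-t)$. If
$r$ is real and $t$ is imaginary, the conjugate of $F$ is therefore $F_{21}$, and
Hermitian conjugation reverses star products.

The $x$-$\theta$ product of \cite{fa} is written with $\partial/\partial\theta^a$.
This does not anticommute with the super-derivative $D_b$, so $D_b$ does not obey
the Leibniz rule for that product. We use the supercharges instead. Let
$q^\mu=A^{\mu a}Q_a$, with Grassmann odd parameters $A^{\mu a}$, and write
$[q^\mu,q^\nu]=T^{\mu\nu\rho}P_\rho$. Then
\begin{equation}\label{const}
r=B^{\mu\nu}P_\mu\otimes P_\nu+P_\mu\otimes q^\mu-q^\mu\otimes P_\mu
\end{equation}
solves (\ref{cybe}) exactly when $T^{[\mu\nu\rho]}=0$. In that case all the
commutators needed in (\ref{cocycle}) are central, and the Baker-Campbell-Hausdorff
formula shows that
\begin{equation}
F=\exp\left[\frac t2\,r-\frac{t^2}{24}T^{\mu\nu\rho}
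(P_\mu P_\rho\otimes P_\nu-P_\mu\otimes P_\nu P_\rho)\right]
\end{equation}
is a twist. It is cyclic because its exponent is $\equiv0$. The construction of the
action below is unchanged if the coefficients lie in a Grassmann algebra, so these
deformations are included.

For an example that needs more than ${\cal N}=3$ supersymmetry, take a null
momentum $P$ in $osp(4|4)\subset\g$, and let $H$ be half of its coroot. Let $\f$ be
spanned by $H$, $P$, and the two even and four odd generators of $osp(4|4)$ with
$H$-weight $1/2$. The coefficient of $P$ in $[x,y]$ is a non-degenerate cocycle on
$\f$, and $\mathrm{str}_\f\,\ad H=1+(2-4)/2=0$. Its inverse is thus a unimodular
$r$-matrix of extended Jordanian type.

\section{Extended ABJM Action}
We collect the fields into $2N\times2N$ matrices. The gauge field $A_\mu$ and the
ghost $c$ are block diagonal, with one block for each gauge group. The matter
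fields $\Phi$, namely $X$, $\psi$ and their conjugates, are off-diagonal. With
$D_\mu=\partial_\mu+[A_\mu,\,\cdot\,]$, the BRST transformations are
\begin{equation}\label{brst}
sA_\mu=D_\mu c,\qquad s\Phi=-[c,\Phi],\qquad sc=-\tfrac12[c,c].
\end{equation}
If $I$ is the ABJM action, the BV action is
\begin{equation}\label{bv}
S=I+S_{af},\qquad
S_{af}=\int d^3x\,\Tr\left[A^{*\mu}sA_\mu+\Phi^*s\Phi+c^*sc\right].
\end{equation}
By a single-trace functional we will mean the integrated trace of a polynomial in
the fields, the antifields and their derivatives. It is required to be at least
quadratic, and its coefficients may be polynomials in $x$. We regard it as a sum of
cyclic words modulo total derivatives, without reference to $N$. The antibracket
$(\,\cdot\,,\,\cdot\,)$ of two single-trace functionals is again single-trace.

Rigid symmetries can be included in the master equation by using constant ghosts
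$\xi=\xi^ie_i$ \cite{bhw}. Let $d_\g$ be the Chevalley-Eilenberg differential
acting on them. We will use the following result of \cite{te}, specialised to flat
spacetime. There is a single-trace functional $S(\xi)$, with total ghost number
zero and $S(0)=S$, such that
\begin{equation}\label{ext}
d_\g S(\xi)+\tfrac12\,(S(\xi),S(\xi))=0 .
\end{equation}
Its part linear in $\xi$ couples the antifields to the superconformal
transformations. The rest is quadratic in $\xi$ and consists of terms of the types
$c^*A$, $c^*XX^\dagger$, $A^*A^*$ and $\psi^*\psi^*$. These record the gauge
transformations and the field equations in the supersymmetry algebra. As
(\ref{ext}) holds for all $N$, it is an identity between cyclic words. We write
$S_{n,j}$ for the part of $S(\xi)$ with $n$ fields or antifields and $j$ constant
ghosts. Thus $S_{2,0}$ is the free BV action, and $S_{n,j}=0$ for $n>6$.

\section{Planar Trees}\label{trees}
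In this section we will describe the local vertices that can be made from the
$S_{n,j}$, and compute their cohomology. We use the usual relation between
single-trace BV actions, cyclic $A_\infty$ algebras and planar trees
\cite{st,gk,ka}. The complex below is a cyclic version of the resolutions used for
semidirect products of operads \cite{swa,be}.

Introduce a vertex $v_n(x_1,\dots,x_j)$ with $n\geq2$ cyclically ordered lines. It
is multilinear and graded antisymmetric in the elements $x_1,\dots,x_j$ of $\g$,
which we call its marks. The case $(n,j)=(2,0)$ is excluded. A planar tree is made
by joining such vertices, and its internal and external lines are called edges and
legs. Each edge is odd, and each mark has the parity opposite to its parity in
$\g$. The ghost number of a tree is
\begin{equation}
\mathrm{gh}=(\text{number of edges})-(\text{number of marks}).
\end{equation}
Let ${\cal T}_n$ be the span of the trees with $n$ legs. The bracket of two trees is
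the sum of all the ways of joining a leg of one to a leg of the other, with the sign
convention of the antibracket. We define an odd derivation $\partial$ by its action
on the vertices,
\begin{equation}\label{del}
\partial v+d_\g v+\tfrac12(v,v)=0,\qquad
v=\sum_{n,j}\frac{1}{n\,j!}\,v_n(\xi,\dots,\xi).
\end{equation}
So $\partial$ either splits a vertex into two and shares the marks between them, or
replaces two marks at a vertex by their bracket. The Jacobi identities give
$\partial^2=0$.

We evaluate a tree by substituting $S(\xi)-S_{2,0}$ for $v$, and contracting a field
with its antifield along each edge. No propagator is used, so the result is a local
single-trace functional. The contraction is invariant under the free BV
transformations. Hence (\ref{ext}) and (\ref{del}) give
\begin{equation}\label{ev}
\ev(a,b)=(\ev a,\ev b),\qquad \ev\partial a=(S_{2,0},\ev a).
\end{equation}

Let ${\cal P}_n$ be the corresponding complex of trees in which one leg is chosen
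as the root. A rooted tree is evaluated as a map whose arguments are the other
$n-1$ legs. The group $Z_n$ acts by moving the root, and summing over roots
identifies ${\cal T}_n$ with the invariant part of ${\cal P}_n$. The bracket then
becomes the commutator of $\sum_ia\circ_ib$, where $\circ_i$ joins the root of $b$
to the $i$-th leg of $a$. We will show that, for $n\geq3$,
\begin{equation}\label{coh}
H^g({\cal P}_n)=0\quad(g\neq n-3),\qquad H^{n-3}({\cal P}_n)=U^{\otimes(n-1)} .
\end{equation}

Consider first the complex $K_{n,j}$ of rooted trees with $j$ distinguishable marks,
in which the differential only splits vertices. We claim that its cohomology is
carried by trees with $n-3+j$ edges. For $j=0$ it is the cellular chain complex of
the associahedron, whose points of dimension zero are the trivalent trees
\cite{st}. The associahedron is contractible, so the claim holds.

For $j>0$, let $T'$ be obtained from a tree $T$ by erasing the last mark, along with
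its vertex if that is left bivalent and unmarked. In $T$ this mark lies either at a
vertex of $T'$, or alone on an edge or a leg of $T'$. The trees in which it lies on
a leg other than the root form a subcomplex. This subcomplex is a sum of $n-1$
copies of $K_{n,j-1}$, each with one extra edge. So the claim follows by induction
if the quotient has no cohomology.

We filter the quotient by the number of edges of $T'$. The part of the differential
that does not increase this number keeps $T'$ fixed, and moves the last mark from a
vertex of $T'$ to an adjacent line. Now pair each vertex of $T'$ with the line that
leads from it towards the root. This is a bijection from the vertices to the edges
together with the root leg. If the vertices are ordered by their distance from the
root, the differential is a triangular matrix with diagonal entries $\pm1$. It is
therefore invertible, and the claim is proved.

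Next we filter ${\cal P}_n$ by the number of marks. The graded piece with $j$ marks
is obtained from $K_{n,j}\otimes\g^{\otimes j}$ by graded antisymmetrization, so its
cohomology has ghost number $n-3$. This proves the first part of (\ref{coh}). The
same argument applies to the quotient of ${\cal P}_n$ by the trees with at most $j$
marks. There are no trees with ghost number above $n-3$. It follows that \emph{an
exact element with at most $j$ marks has a primitive with at most $j$ marks}. By
averaging over $Z_n$, an invariant exact element has an invariant primitive.

For the second part of (\ref{coh}) we define a map
\begin{equation}
\pi:{\cal P}_n\longrightarrow K_{n,0}\otimes U^{\otimes(n-1)} .
\end{equation}
It vanishes on a tree unless every mark lies alone on a bivalent vertex. In that
case it moves the marks away from the root by the Leibniz rule, and multiplies them
in $U$ along each leg. This respects the joining of trees. It also commutes with
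$\partial$, because the terms of $\partial v_n(x)$ and $\partial v_2(x,y)$ that
survive are the Leibniz rule and the commutation relation of $U$. A tree with ghost
number $n-3$ contains only the vertices $v_3$ and $v_2(x)$. Modulo the boundaries of
$v_4$, $v_3(x)$ and $v_2(x,y)$, it can be brought to one fixed trivalent shape, with
an element of $U$ on each leg other than the root. The map $\pi$ shows that there
are no further relations. This completes the proof of (\ref{coh}).

If marks are also kept on the root leg, the Leibniz rule becomes the relation
$\equiv$. So $H^0({\cal P}_3)$ is $U^{\otimes3}$ modulo $\equiv$, and $Z_3$ acts by
permuting the factors cyclically. Thus (\ref{cyc}) states that $F$ is an element of
$H^0({\cal T}_3)[[t]]$.

\section{Deformation of ABJM Theory}\label{def}
In this section we will show that \emph{every cyclic twist gives a deformation $S_F$
of $S$ with $(S_F,S_F)=0$, which is a single-trace functional at each order in $t$}.
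We set
\begin{equation}
S_F=S_{2,0}+\sum_{n\geq3}\ev\tau_n ,
\end{equation}
where $\tau_n\in{\cal T}_n[[t]]$ has ghost number zero and reduces at $t=0$ to the
unmarked vertex in $v$. By (\ref{ev}), the master equation holds if
\begin{equation}\label{rec}
\partial\tau_n=-R_n,\qquad R_n=\frac12\sum_{p+q=n+2}(\tau_p,\tau_q).
\end{equation}

We take $\tau_3$ to be a representative of the class $F$. It is obtained by placing
$f^\alpha$ and $f_\alpha$ on two legs of $v_3$, as chains of vertices $v_2(x)$, and
averaging over $Z_3$. Suppose that (\ref{rec}) has been solved for fewer than $n$
legs. Then $R_n$ has ghost number one, and the Jacobi identity gives
$\partial R_n=0$. For $n=4$ the sum of the two unmarked trivalent trees is
$-\partial v_4$, so their classes are opposite. Hence the class of $R_4$ is, up to
sign,
\begin{equation}
(\Delta\otimes1)(F)\,(F\otimes1)-(1\otimes\Delta)(F)\,(1\otimes F),
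\end{equation}
which vanishes by (\ref{cocycle}). For $n\geq5$ there is no cohomology with ghost
number one. So $R_n$ is always exact, and (\ref{rec}) can be solved for every $n$.

Only finitely many terms contribute at each order. To see this, choose integers
$w_\ell$ with $w_0=0$ and $w_{\ell+\ell'}\geq w_\ell+w_{\ell'}$, such that the
coefficient of $t^\ell$ in $F$ has degree at most $w_\ell$. We choose primitives
without increasing the number of marks. Then every tree of order $t^\ell$ has at most
$w_\ell$ marks, and so at most $w_\ell$ edges. Its evaluation has at most $4w_\ell+6$
fields. Thus $S_F$ is polynomial at each order.

If the conjugate of $F$ is $F_{21}$, then $S_F$ can be chosen real. Hermitian
conjugation reverses the order of the fields in a trace, so it acts on a tree by
reflecting it and conjugating its marks and its coefficient. This operation commutes
with $\partial$ and the bracket, and it fixes the class $F$. We can therefore average
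each $\tau_n$ with its conjugate as we solve (\ref{rec}).

We call a deformation universal if it comes from a solution of (\ref{rec}) with a
bounded number of marks at each order. Such a deformation is consistent because of
(\ref{ext}) alone. We will now show that \emph{every universal deformation comes from
a cyclic twist, up to a rescaling of the action, and is fixed by it up to a canonical
transformation}. For any solution, the class $F$ of $\tau_3$ satisfies (\ref{cyc}),
and the equation with $n=4$ gives (\ref{cocycle}). Applying $\epsilon$ to the middle
factor of (\ref{cocycle}) shows that $(1\otimes\epsilon)F=(\epsilon\otimes1)F$ is a
scalar $z=1+O(t)$. The replacement $\tau_n\to z^{2-n}\tau_n$ only rescales the fields
and the action, and it turns $F$ into a cyclic twist. In particular, (\ref{cybe}) and
(\ref{uni}) are necessary.

Suppose next that two solutions have the same $F$ and agree for fewer than $n$ legs.
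Then $\tau_n-\tau_n'$ is closed and has ghost number zero. It is exact by
(\ref{coh}) if $n\geq4$, and by assumption if $n=3$. So it equals $\partial g_n$ with
$g_n=O(t)$. The canonical transformation generated by $\pm g_n$ removes this
difference and does not change the terms with fewer legs. Repeating this identifies
the two solutions. The number of marks stays bounded, so only finitely many steps
affect $S_F$ at each order in $t$.

We can also find the part of $\tau_n$ that survives $\pi$. The only tree in $K_{n,0}$
with ghost number zero is $v_n$, so $\pi(\tau_n)=v_n\otimes G_n$ with $G_3=F$. The
coefficient of each tree with one edge in $\pi$ of (\ref{rec}) gives
$G_n=G_p\circ_iG_q$. This is the rule for iterating the star product, and so
\begin{equation}\label{pi}
\pi(\tau_n)=v_n\otimes F_{n-1}.
\end{equation}
Now suppose that $F$ is built from a subalgebra which acts linearly and closes off
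shell, and take all the marks in that subalgebra. Then $S_{2,1}$ is the only marked
vertex that occurs, and the evaluation of a tree depends only on its image under
$\pi$. By (\ref{pi}), $S_F$ is then $S$ with all its products replaced by star
products. Thus the prescription of \cite{bm2} is recovered in this case.

\section{Seiberg-Witten Map}
The action $S_F$ can be non-linear in the antifields, so its gauge algebra can be
open. In this section we will show that \emph{a local canonical transformation brings
it to the form}
\begin{equation}\label{swm}
I_F[A,\Phi]+S_{af},
\end{equation}
\emph{where $I_F=I+O(t)$ is single-trace and invariant under (\ref{brst})}. This
generalizes the Seiberg-Witten map \cite{sw}. We follow the cohomological approach of
\cite{bgh,bbh}, applied to cyclic words.

Give antifield number one to $A^*$ and $\Phi^*$, and two to $c^*$. Then
$(S,\,\cdot\,)=\delta+\gamma$, where $\delta$ lowers this number by one and $\gamma$
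preserves it. The operator $\gamma$ acts as (\ref{brst}) on the fields and as
$-[c,\,\cdot\,]$ on the antifields. We first show that it has no cohomology on cyclic
words that contain both an antifield and a ghost.

As independent letters we can take the symmetrized derivatives
$\partial_{(\mu_1}\cdots\partial_{\mu_p}A_{\mu)}$, their $\gamma$-variations, the
undifferentiated ghost $c$, and covariant letters $w$ \cite{bbh}. The last are the
independent covariant derivatives of the field strength, the matter fields and the
antifields, and they obey $\gamma w=-[c,w]$. The first two sets form contractible
pairs and drop out of the cohomology. A remaining word with an antifield has the form
$w_1c^{p_1}w_2c^{p_2}\cdots w_hc^{p_h}$ with $h\geq1$. On it $\gamma$ acts separately
in each gap between neighbouring covariant letters, by
\begin{equation}
c^p\longmapsto c\,c^p+\gamma(c^p)-(-1)^pc^pc=
\begin{cases}0,&p\text{ even},\\ c^{p+1},&p\text{ odd}.\end{cases}
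\end{equation}
The cohomology of each gap is spanned by $p=0$. Taking the tensor product over the
gaps and averaging over $Z_h$ proves the statement.

The same statement holds modulo total derivatives. Let $\alpha_3$ be a three-form with
at least one antifield and one ghost, and let $\gamma\alpha_3+d\alpha_2=0$. The
algebraic Poincar\'e lemma says that $d$ has no cohomology below the top degree on
forms that depend on the fields \cite{bbh}. It applies to cyclic words, as we can
treat the letters of a word as distinct fields and then average. So we get
$\gamma\alpha_2+d\alpha_1=0$, $\gamma\alpha_1+d\alpha_0=0$ and $\gamma\alpha_0=0$.
Each of these forms contains an antifield and a ghost. Solving from the bottom gives
$\alpha_0=\gamma\beta_0$, and then $\alpha_p=\gamma\beta_p+d\beta_{p-1}$ for
$p=1,2,3$.

Now suppose that the action has the form (\ref{swm}) below order $t^\ell$, and let $a$
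be its term of order $t^\ell$. The antibracket of two functionals without antifields
vanishes, so the master equation gives $(S,a)=0$. Let $a_h$ be the part of $a$ with
the highest antifield number $h$. It contains $h$ ghosts and obeys $\gamma a_h=0$. If
$h>0$ then $a_h=\gamma g_h$, and $a-(S,g_h)$ has lower antifield number. After
finitely many steps we get $a=I_\ell+(S,g)$, where $I_\ell$ has no antifields or
ghosts and $sI_\ell=0$. The canonical transformation generated by $\pm t^\ell g$
removes the second term. This proves (\ref{swm}) by induction.

\section{Nakanishi-Ojima Algebra}
In the variables of (\ref{swm}) the gauge algebra closes off shell. So the
transformations known from Yang-Mills theory \cite{cf,no,ds} can be used for every
cyclic twist. We add a block diagonal anti-ghost $\overline c$ and an auxiliary field
$b$, and allow a bare mass parameter $m^2$. Along with (\ref{brst}), we define
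\begin{align}
s\,\overline c&=b, & s\,b&=m^2c,\nonumber\\
\overline s\,A_\mu&=D_\mu\overline c, & \overline s\,\Phi&=-[\overline c,\Phi],\nonumber\\
\overline s\,\overline c&=-\tfrac12[\overline c,\overline c], &
\overline s\,c&=-b-[\overline c,c],\nonumber\\
\overline s\,b&=-[\overline c,b]+m^2\overline c, & &\nonumber\\
\delta_1\overline c&=c, & \delta_1b&=-\tfrac12[c,c],\nonumber\\
\delta_2c&=\overline c, & \delta_2b&=-\tfrac12[\overline c,\overline c].
\end{align}
Here $\delta_1$ and $\delta_2$ vanish on the other fields. If $\delta_{FP}$ is the
ghost number, then acting on each field gives
\begin{align}
s^2&=m^2\delta_1, & \overline s^2&=-m^2\delta_2, &
[s,\overline s]&=-m^2\delta_{FP},\nonumber\\
[\delta_1,\overline s]&=s, & [\delta_2,s]&=\overline s, &
[\delta_1,\delta_2]&=\delta_{FP},\label{noa}
\end{align}
and $[\delta_1,s]=[\delta_2,\overline s]=0$. We take the total action to be
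\begin{equation}
I_{tot}=I_F+(s\overline s-m^2)Y,\qquad
Y=\int d^3x\,\Tr\left[\tfrac12A^\mu A_\mu+\alpha\,\overline c\,c\right].
\end{equation}
The two gauge groups may also be given different weights in $Y$. All five
transformations annihilate $I_F$, and $\delta_1$, $\delta_2$ and $\delta_{FP}$
annihilate $Y$. From (\ref{noa}) we then get
\begin{equation}
s(s\overline sY)=m^2sY,\qquad \overline s(s\overline sY)=m^2\overline sY,\qquad
\delta_1(s\overline sY)=\delta_2(s\overline sY)=0 .
\end{equation}
Thus \emph{$I_{tot}$ is invariant off shell under the whole algebra (\ref{noa}), for
every cyclic twist of $osp(6|4)$}. For $m=0$ this is the Nakanishi-Ojima algebra, and
the BRST and anti-BRST transformations are nilpotent. We then have the Landau gauge if
$\alpha=0$, and the Curci-Ferrari gauge otherwise. The linear gauges are obtained by
adding a multiple of $\int d^3x\,\Tr b^2$ to the Landau gauge action, and this term is
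invariant under $s$ and $\overline s$. For $m\neq0$ we have the massive Curci-Ferrari
gauge, where nilpotency is replaced by the first line of (\ref{noa}).

\section{Conserved Charges}\label{charges}
In this section we will show that \emph{every $y\in\g$ with $[\Delta y,F]=0$ remains a
symmetry of the deformed theory}. We start from the closed element $J_2=v_2(y)$, and
look for $J_n\in{\cal T}_n[[t]]$ with ghost number $-1$ such that
\begin{equation}
\partial J_n=-\sum_{p+q=n+2}(\tau_p,J_q).
\end{equation}
At $t=0$ this is solved by the vertices with the single mark $y$. By induction, the
right hand side is closed and has ghost number zero. For $n=3$ its class is
proportional to $[\Delta y,F]=0$, and for $n\geq4$ it is exact by (\ref{coh}). So a
solution exists, with at most $w_\ell+1$ marks at order $t^\ell$. The local functional
$J_y=\sum_n\ev J_n$ then satisfies $(S_F,J_y)=0$. It generates a deformation of the
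transformation $y$, and Noether's theorem gives its conserved charge.

By (\ref{stab}), the twist of section \ref{twist} preserves the whole stabilizer of
$r$, including its supercharges. Similarly, if the deformation (\ref{const}) uses only
the supercharges of one ${\cal N}=1$ subalgebra, then the other five Poincar\'e
supersymmetries are unbroken.

\section{Physical Amplitudes}
In this section we will show that \emph{at generic momenta the colour-ordered tree
amplitudes of $S_F$ are}
\begin{equation}\label{amp}
{\cal A}^F_n(f_0,f_1\otimes\cdots\otimes f_{n-1})=
{\cal A}_n\big(f_0,F_{n-1}(f_1\otimes\cdots\otimes f_{n-1})\big).
\end{equation}
Here $n\geq4$, the $f_a$ are free matter wave packets, and ${\cal A}_n$ is the ABJM
amplitude. The algebra $\g$ acts on the wave packets through $S_{2,1}$. This is a
representation, because $S_{2,2}$ acts on them as zero. For linearly realised
symmetries, (\ref{amp}) is the tree-level case of the planar equivalence theorems of
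\cite{filk,mvt,bm2}. Those are proved diagram by diagram, whereas here the vertices are
not separately invariant.

Let $f_a$ have a smooth profile supported in a compact subset $C_a$ of the light cone
without its tip. We call a pair $1\leq a<b\leq n$ intermediate if $2\leq b-a\leq n-2$.
By generic momenta we mean that $p^2\neq0$ on $C_a+\cdots+C_{b-1}$ for every
intermediate pair. Let $E_{a,a+1}$ be the space of wave packets supported in $C_a$. For
$b-a\geq2$, let $E_{ab}$ consist of all colour-stripped fields and antifields with a
smooth Fourier transform supported in $C_a+\cdots+C_{b-1}$. Neighbouring momenta are not
collinear, so their addition is a submersion, and the product of two neighbouring wave
packets has a smooth Fourier transform. Thus $S_{p+1,j}$ defines maps
\begin{equation}
M_{p,j}:E_{a_0a_1}\otimes E_{a_1a_2}\otimes\cdots\otimes E_{a_{p-1}a_p}
\longrightarrow E_{a_0a_p}.
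\end{equation}
Let $d=M_{1,0}$ be the free BV operator. It consists of the de Rham complex, the wave
operator and the Dirac operator, so it is exact for $p^2\neq0$. Hence each intermediate
space has a propagator $G$ with $dG+Gd=1$.

We call any collection of such maps a system if it has this $d$ and satisfies the rooted
form of (\ref{del}), with $\partial=[d,\,\cdot\,]$. Its amplitude is the sum of planar
Feynman trees, given by the recursion \cite{bg,ka}
\begin{equation}
\phi_{a,a+1}=f_a,\qquad \phi_{ab}=-G\,M(\phi)_{ab},\qquad
{\cal A}_n=\langle f_0,M(\phi)_{1n}\rangle .
\end{equation}
Here $(a,b)$ is intermediate, $M(\phi)=\sum_{p\geq2}M_{p,0}(\phi,\dots,\phi)$, and
$\langle\,\cdot\,,\,\cdot\,\rangle$ is the BV pairing. The trees $\tau_n$ can be
evaluated on any system. This gives a new system without marks, whose amplitude we call
${\cal A}_n^F$.

We first show that neither amplitude changes under a non-linear redefinition
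$e^{\lambda g}$, where $g$ is a map with at least two arguments that may depend on $\xi$.
Let $d_\lambda$ be the exterior derivative in $\lambda$. Conjugating
$d_\lambda+d_\g+\sum M_{p,j}$ by $e^{\lambda g}$ gives a system whose coefficients are
polynomial forms in $\lambda$, with $d$ replaced by $d'=d+d_\lambda$. For this system,
${\cal E}=d'\phi+M(\phi)$ obeys the Bianchi identity
\begin{equation}
d'{\cal E}+\sum_{p\geq2}\sum M_{p,0}(\phi,\dots,{\cal E},\dots,\phi)=0 ,
\end{equation}
where the inner sum is over the positions of ${\cal E}$. If ${\cal E}$ vanishes on all
shorter intervals, this gives $d'M(\phi)_{ab}=0$. For an intermediate pair we then get
${\cal E}_{ab}=0$, because $d'G+Gd'=1$. By induction $d'M(\phi)_{1n}=0$. As $df_0=0$, it
follows that $d_\lambda{\cal A}_n=0$. Evaluating the $\tau_n$ gives another system with
coefficients of the same kind, so $d_\lambda{\cal A}_n^F=0$ as well.

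We use this freedom to remove all the $M_{p,j}$ with $2\leq p\leq n-2$. Take a non-zero
one with the smallest $p$, and then with the smallest $j$. Its equation reduces to
$[d,M_{p,j}]=0$. Each of its components has either its value or one of its arguments in
an intermediate space, and inserting $G$ there writes it as $[d,g]$. The redefinition
generated by $\pm g$ removes it. The only other maps that change have more arguments, or
the same number of arguments and more marks. Only finitely many values of $j$ matter at a
given order in $t$, so finitely many steps suffice.

We are left with the original maps $M_{1,j}$ and with new maps $M_{n-1,j}$. Thus
${\cal A}_n=\langle f_0,M_{n-1,0}(f_1,\dots,f_{n-1})\rangle$, and the equation with $n-1$
arguments and one mark shows that ${\cal A}_n$ is invariant under $\g$. The only trees
that contribute to ${\cal A}_n^F$ have one vertex with $n$ lines, and bivalent vertices
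on their legs. As their ghost number is zero, each bivalent vertex has one mark and the
central vertex has none. The invariance of ${\cal A}_n$ lets us move the marks from the
root to the other legs. So ${\cal A}_n^F$ depends only on $\pi(\tau_n)$, and (\ref{pi})
gives (\ref{amp}).

We will now show that \emph{the twist constructed in section \ref{twist} gives a
non-trivial deformation for every unimodular $r$-matrix $r\neq0$}. Let $f_0,f_2$ be
bifundamental and $f_1,f_3$ anti-bifundamental. The two colour orders are $(0123)$ and
$(0321)$, and their amplitudes are not zero \cite{blm}. Their sum is the amplitude for
$N=1$. This sum vanishes, since for $N=1$ there are no potential or Yukawa terms, and the
combination of gauge fields that couples to matter has no propagator with itself. No field
redefinition can make a vanishing amplitude non-zero. So it is enough to show that the
deformed sum is not zero.

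As $F^{(1)}=r/2$, its term of order $t$ is obtained by acting with
$(r_{12}+r_{13}+r_{23})/2$ in each colour order. This defines a $\g$-equivariant linear
map on $\Lambda^2\g$, whose kernel ${\cal K}$ is a submodule. An element $P\wedge P'$
multiplies the two orders by opposite multiples of a component of
$(p_1+p_2)\wedge(p_2+p_3)$. So no non-zero element of this form lies in ${\cal K}$.

Under $\g_0=so(6)\oplus sp(4)$, the even part of $\Lambda^2\g$ consists of two copies of
$\g_0$ and one copy of each representation in the table below. Let $u,v,w$ span a null
plane in ${\mathbb C}^6$, with dual null vectors $\bar u,\bar v,\bar w$. We use spinor
indices, with $[Q^u_a,Q^z_b]=(u\cdot z)P_{ab}$ and
$[R^{uv},Q^z_a]=(v\cdot z)Q^u_a-(u\cdot z)Q^v_a$. Up to non-zero factors we find
\begin{equation}
\begin{array}{c|c|c|c}
\text{representation}&\text{element}&\text{acted on by}&\text{result}\\ \hline
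(1,35)&P_{11}\wedge P_{12}& &P_{11}\wedge P_{12}\\
(20',10)&Q_1^u\wedge Q_1^u&Q_2^{\bar u},\,Q_1^{\bar u}&P_{11}\wedge P_{12}\\
(15,5)&Q_1^u\wedge Q_2^v-Q_2^u\wedge Q_1^v&Q_1^{\bar u},\,Q_1^{\bar v}&P_{11}\wedge P_{12}\\
(15,10)&P_{11}\wedge R^{uv}&Q_2^{\bar v},\,Q_1^{\bar u}&P_{11}\wedge P_{12}\\
(45,1)&R^{uv}\wedge R^{uw}&Q_1^{\bar v},\,Q_1^{\bar w}&Q_1^u\wedge Q_1^u\\
(\overline{45},1)&R^{uv}\wedge R^{u\bar w}&Q_1^{\bar v},\,Q_1^{w}&Q_1^u\wedge Q_1^u
\end{array}
\end{equation}
So none of these representations occurs in ${\cal K}$, and an $r$-matrix in ${\cal K}$
lies in the two copies of $\g_0$. Condition (\ref{uni}) leaves one copy. If $\Omega$ is
the invariant element of $\g\otimes\g$, this copy consists of the elements
$[x\otimes1,\Omega]$ with $x\in\g_0$, which satisfy (\ref{uni}) because the Killing form
of $osp(6|4)$ vanishes. They correspond to the level-one Yangian generators of \cite{blm},
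and their analogues for $psu(2,2|4)$ appear in \cite{bbmr}.

It remains to show that they are not $r$-matrices. With $L=\ad x$, equation (\ref{cybe})
for $[x\otimes1,\Omega]$ reads
\begin{equation}\label{last}
[La,Lb]=L^2[a,b]\qquad\text{for all }a,b\in\g .
\end{equation}
The solutions $x$ form a closed cone, invariant under the adjoint group of $\g_0$. If this
cone were not zero, then by Borel's fixed point theorem it would contain the highest root
vector $e$ of $so(6)$ or of $sp(4)$. In both algebras the lowest root vector is a bracket
$[a,b]$, where $a$ and $b$ have weight $-1$ under the coroot of $e$. For $L=\ad e$ we have
$L^2a=L^2b=0$, and so $L^2[a,b]=2[La,Lb]$. This is a non-zero multiple of $e$, which
contradicts (\ref{last}). Thus every non-zero unimodular $r$-matrix changes the four-point
amplitude at first order.

\section{Conclusion}
In this paper we constructed a deformed ABJM theory for every unimodular $r$-matrix of
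$osp(6|4)$. The twist fixes the cubic vertices, and its cocycle condition removes the only
obstruction, which occurs for the quartic vertices. All the higher vertices then exist, and
within the universal deformations they are unique up to canonical transformations. We showed
that these theories have BRST, anti-BRST and Nakanishi-Ojima symmetries, and that they keep
every superconformal generator that preserves $r$. We also showed that their tree amplitudes
are twisted ABJM amplitudes, and that each of them with $r\neq0$ differs from the ABJM theory.

Sections \ref{trees}, \ref{def} and \ref{charges} use only the extended master equation
(\ref{ext}). So they apply to any single-trace theory for which a polynomial solution of this
equation is given. In particular, they reduce the corresponding problem for ${\cal N}=4$
super-Yang-Mills theory and $psu(2,2|4)$ to the extended action of the undeformed theory.

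We have not studied the convergence of the series in $t$, or loop corrections. In particular,
nilpotency of the classical BRST transformations does not by itself prove unitarity when the
twist introduces higher time derivatives. The necessity of unimodularity was shown only for
universal deformations. It would be interesting to extend (\ref{amp}) to planar loops, and to
compare the spectra of these theories with those of the deformed strings on
$AdS_4\times CP^3$.

\end{document}
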